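\documentclass[12pt]{iopart}

\makeatletter
\@ifundefined{equation*}{}{%
  \expandafter\let\csname equation*\endcsname\relax
  \expandafter\let\csname endequation*\endcsname\relax
}
\makeatother
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Exact Gate Complexity of Symmetry Preserving Circuits for Leptophilic Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two qubit gate cost of the current current layer in qubit encodings of leptophilic $U(1)'_\ell$ theories, when every gate must conserve the gauge charge and no ancilla is added. If all $n$ lepton modes are charged, the optimal count at a generic angle is exactly $n(n-1)/2$. This lower bound allows arbitrary nondiagonal symmetric gates, tolerates approximation error, and persists with any number of empty charged ancillas. If even one mode is neutral, it can be borrowed in an unknown state, and for bounded integer charges the layer has an exact circuit with $O(n\log^2 n\,(\log\log n)^2)$ gates. For three lepton generations with traceless charges and no additional fermions, the near linear case occurs precisely when the cubic anomaly cancels. The two bounds also give a nearly quadratic separation between charge conserving and unrestricted quantum circuits.
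\end{abstract}

\section{Introduction}

Quantum computers offer access to the real time dynamics of field theories~\cite{Feynman,Lloyd,Bauer}. For a gauge theory it is natural to ask that each gate respect the symmetry, and then to ask what this requirement costs. Leptophilic extensions of the Standard Model~\cite{He,Foot} are a simple setting for the question, since they involve one abelian charge with flavor dependent values.

Kara~\cite{Kara} recently encoded these theories with one qubit per flavor. The interaction is a layer of charge conserving phase gates, one for each pair of charged qubits, and a single angle selects the resolved mediator or the effective field theory (EFT) regime. The construction uses no ancillas and up to $n(n-1)/2$ two qubit gates. It leaves open whether this count is necessary. Here we answer that question for every value of the angle.

The closest general results concern circuits with abelian symmetries. Marvian~\cite{Marvian22,Marvian24} characterized the unitaries that local symmetric gates can realize. Bai and Marvian~\cite{Bai} gave a general synthesis method and a parameter counting lower bound for generic targets. Counting also gives quadratic bounds for Trotter steps with independently tunable couplings~\cite{LSTT}, but it says nothing about a layer with one free angle. Covariance matrix measures give bounds on non-Gaussian gate counts that are linear in $n$~\cite{Haug}, and two particle encounters have been identified as a bottleneck for \emph{random} symmetric circuits~\cite{Yada}. On the constructive side, one can compute the charge in a work register and apply a phase to it~\cite{LSTT,Gidney,Zi}. With only one work qubit, quantum signal processing evaluates symmetric functions in $O(n^2)$ gates~\cite{Maslov}, and functions of small period more cheaply~\cite{Daniel,Fong}.

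The idea behind our lower bound is that a charge conserving gate can make two particles interact only when both occupy its support. In the two particle sector, a two qubit gate therefore differs from free propagation by an operator of rank at most one, while the target differs from it by an operator of rank $n(n-1)/2$. A neutral qubit evades this argument because it can hold information while containing no charge.

\section*{Contributions}

We make three contributions. First, we determine the exact optimal gate count when all modes are charged, and extend the lower bound to approximate circuits, small angles and gates on more than two qubits. We know of no earlier superlinear lower bound for this layer.

Second, we reduce the quadratic count of~\cite{Kara} to near linear whenever the register contains a neutral mode. The circuit is exact, adds no qubit, and conserves the charge gate by gate.

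Third, we draw two consequences. Symmetry can raise the cost of an explicit, symmetrically realizable unitary from near linear to quadratic. For the field content of~\cite{Kara} with traceless charges, the cubic anomaly decides which of the two costs applies.

\section{Setup}

Let qubit $\alpha\in\{1,\dots,n\}$ record the occupation of a lepton mode. A mode is a flavor together with any spin or momentum label, so one mode per flavor gives the encoding of~\cite{Kara}. With $N_\alpha=|1\rangle\langle1|_\alpha$, $Z_\alpha=1-2N_\alpha$ and integer charges $q_\alpha$, the gauge charge is
\begin{equation}
Q'=\sum_\alpha q_\alpha N_\alpha .
\end{equation}
The interaction layer of~\cite{Kara} is the product of the gates $\exp(i\theta q_\alpha q_\beta Z_\alpha Z_\beta/4)$ over all pairs. Up to one qubit $Z$ rotations and a global phase, it equals
\begin{equation}
W(\theta)=\prod_{\alpha<\beta}\exp(i\theta q_\alpha q_\beta N_\alpha N_\beta),
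\label{eq:W}
\end{equation}
and it also equals $\exp(i\theta Q'^2/2)$ in the same sense.

A gate is \emph{symmetric} if it commutes with $Q'$, and a circuit is symmetric if all its gates are. Gates have arbitrary continuous parameters and act on at most two qubits unless we say otherwise. Any qubits may interact, and one qubit gates are not counted. A circuit $V$ implements $W$ with error $\varepsilon$ if
\begin{equation}
\|V\iota-e^{i\gamma}\iota W\|\le\varepsilon
\label{eq:err}
\end{equation}
for some real $\gamma$, where the isometry $\iota$ appends the ancillas, if there are any. A charged ancilla is \emph{empty} if it is prepared in its state of lower charge.

Let $r$ be the number of distinct nonzero values of $|q_\alpha|$, and set
\begin{equation}
\begin{aligned}
E_\varepsilon&=\#\{\alpha<\beta:\ |e^{i\theta q_\alpha q_\beta}-1|>6\varepsilon\},\\
L&=(\log\Lambda)^2(\log\log\Lambda)^2,\qquad \Lambda=16+\sum_\alpha|q_\alpha| .
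\end{aligned}
\end{equation}
Thus $E_0$ is the number of nontrivial gates in (\ref{eq:W}).

\begin{theorem}\label{thm:main}
Let $\theta$ be real.

(a) If all $q_\alpha\ne0$, every symmetric circuit that implements $W(\theta)$ with error $\varepsilon\ge0$ has at least $E_\varepsilon$ two qubit gates, even with any number of empty charged ancillas. The optimal exact count is therefore $E_0$, which equals $n(n-1)/2$ when no $\theta q_\alpha q_\beta$ lies in $2\pi\mathbb Z$.

(b) If some $q_\alpha=0$, then $W(\theta)$ has an exact symmetric circuit with no ancillas and $O(n(r+L))$ two qubit gates. The implied constant is absolute.
\end{theorem}

Conjugating each negatively charged qubit by $X$ replaces $q_\alpha$ by $|q_\alpha|$. This changes $Q'$ by a constant and $W$ by one qubit phases, and it preserves symmetry, gate counts and $E_\varepsilon$. In the proofs we therefore take all charges to be nonnegative, so that an empty ancilla is in the state $|0\rangle$.

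\section{Circuit construction}

We first prove part (b). Label one neutral qubit by $0$. Every one qubit gate on it is symmetric. All identities in this section are operator identities, so the state of this qubit is arbitrary.

Fix a set $S$ of charged qubits and write $Q_S=\sum_{\alpha\in S}q_\alpha N_\alpha$. A \emph{pulse} is a unitary $\exp(iZ_0\sum_{\alpha\in S}a_\alpha N_\alpha)$ with real $a_\alpha$. It consists of at most $|S|$ symmetric two qubit gates. For a real function $h$ of the occupations in $S$, let $c(h)$ be the least number such that, for every real $\phi$, the unitary $\exp(i\phi hZ_0)$ is a product of at most $c(h)$ pulses and any number of $SU(2)$ gates on qubit $0$. Then $c$ is subadditive, it does not increase under real rescaling, and $c(Q_S)\le1$.

The first lemma is a form of quantum signal processing~\cite{Maslov,LYC,Haah}. We include a proof, using the factorization argument of~\cite{Haah}.

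\begin{lemma}\label{lem:periodic}
If $v$ is integer valued and $f:\mathbb Z\to\mathbb R$ has period $p\ge2$, then $c(f\circ v)\le2(p-1)\,c(v)$.
\end{lemma}

\begin{proof}
Put $\omega=e^{2\pi i/p}$. On $|w|=1$ define
\begin{equation}
F(w)=\Bigl|\frac1p\sum_{l=0}^{p-1}w^l\Bigr|^2,\qquad
A(w)=\sum_{j=0}^{p-1}e^{i\phi f(j)}F(w\omega^{-j}).
\end{equation}
The kernel $F$ is nonnegative, equals $1$ at $w=1$, vanishes at the other $p$th roots of unity, and obeys $\sum_jF(w\omega^{-j})=1$. Hence $|A|\le1$ and $A(\omega^j)=e^{i\phi f(j)}$.

By the Fej\'er--Riesz theorem, $1-|A|^2=|B|^2$ for a Laurent polynomial $B$ which, like $A$, has exponents in $[-(p-1),p-1]$. The matrix
\begin{equation}
M(z)=\begin{pmatrix}A(z^2)&-\overline{B(z^2)}\\ B(z^2)&\overline{A(z^2)}\end{pmatrix}
=\sum_{l=-d}^{d}M_lz^l,\qquad d=2(p-1),
\end{equation}
lies in $SU(2)$ for $|z|=1$ and contains only exponents $l\equiv d\pmod 2$. At $z=e^{i\pi v/p}$ we have $B(z^2)=0$, so $M(z)=\exp(i\phi f(v)Z_0)$.

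The extreme coefficients of $M^\dagger M=1$ and $\det M=1$ give $M_{-d}^\dagger M_d=0$ and $\det M_{\pm d}=0$. Hence some rank one orthogonal projector $\Pi$ satisfies $\Pi M_d=M_d$ and $\Pi M_{-d}=0$. The product $(z^{-1}\Pi+z(1-\Pi))M(z)$ is again $SU(2)$ valued, with $d$ replaced by $d-1$. By induction, $M$ is a product of $d$ factors of the form $z\Pi+z^{-1}(1-\Pi)$ and a constant $SU(2)$ matrix. At $z=e^{i\pi v/p}$, each factor is conjugate to $\exp(i\pi vZ_0/p)$ by a fixed $SU(2)$ gate.
\end{proof}

\begin{lemma}\label{lem:product}
If $b$ takes values in $\{0,1\}$ and $u$ is real valued, then $c(bu)\le2c(b)+2c(u)$.
\end{lemma}

\begin{proof}
The unitary $K=\exp(i\pi bX_0/2)=(iX_0)^b$ costs $c(b)$ pulses, as does its inverse. Since $KZ_0K^\dagger=(1-2b)Z_0$,
\[
e^{i\phi buZ_0}=e^{i\phi uZ_0/2}\,K\,e^{-i\phi uZ_0/2}\,K^\dagger . \qedhere
\]
\end{proof}

We now multiply by a large integer using its residues modulo small primes. The quotient $\kappa$ below is the rank function familiar from Chinese remainder arithmetic~\cite{HAB}. Because pulses have continuous angles, we obtain it exactly by subtraction, with no rounding.

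\begin{proposition}\label{prop:square}
$c(Q_S^2)=O(L)$.
\end{proposition}

\begin{proof}
We seek $\tau(R)$ and $\tau'(R)$ such that
\begin{equation}
c(vu)\le\tau(R)\,c(v)+\tau'(R)\,c(u)
\label{eq:mult}
\end{equation}
for every $v$ with values in $\{0,\dots,R-1\}$ and every real valued $u$.

The binary digit of $v$ with weight $2^j$ is a function of $v$ of period $2^{j+1}$. Applying Lemmas~\ref{lem:periodic} and~\ref{lem:product} to each digit gives (\ref{eq:mult}) with
\begin{equation}
\tau(R)=16R,\qquad \tau'(R)=2\lceil\log_2R\rceil .
\label{eq:base}
\end{equation}

For large $R$, let $p_1,\dots,p_J$ be the shortest initial list of primes whose product $P$ is at least $R$. Chebyshev's estimates give $p_J=O(\log R)$, $\log P=O(\log R)$ and $J=O(\log R/\log\log R)$. Therefore
\begin{equation}
\sigma:=\sum_jp_j=O\Bigl(\frac{\log^2R}{\log\log R}\Bigr),\qquad
\sum_jp_j\log p_j=O(\log^2R).
\end{equation}
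Define $y_j\in\{0,\dots,p_j-1\}$ by $(P/p_j)y_j\equiv v\pmod{p_j}$. By the Chinese remainder theorem,
\begin{equation}
v=\sum_j\frac{P}{p_j}\,y_j-P\kappa
\label{eq:crt}
\end{equation}
for an integer $\kappa$. The sum lies in $[0,JP)$ and $0\le v<P$, so $\kappa\in\{0,\dots,J-1\}$.

Each $y_j$, and each of its binary digits, is a function of $v$ of period $p_j$. The two lemmas give
\begin{equation}
c(y_ju)\le\lceil\log_2p_j\rceil\bigl(4p_j\,c(v)+2c(u)\bigr).
\end{equation}
Solving (\ref{eq:crt}) for $\kappa$ and using Lemma~\ref{lem:periodic} gives $c(\kappa)\le2\sigma\,c(v)$. Now multiply (\ref{eq:crt}) by $u$ and apply (\ref{eq:mult}) with range $J$ to $\kappa u$. Any valid pair of constants for range $J$ thus yields a valid pair
\begin{equation}
\tau(R)=O(\log^2R)+2\sigma\,\tau(J),\qquad \tau'(R)=O(\log R)+\tau'(J).
\label{eq:step}
\end{equation}
Inserting (\ref{eq:base}) into (\ref{eq:step}) gives $\tau(R)=O(\log^3R)$. Inserting this bound into (\ref{eq:step}) once more gives $\tau(R)=O(\log^2R\,(\log\log R)^2)$. In both cases $\tau'(R)=O(\log R)$. Take $u=v=Q_S$ and $R=\Lambda$.
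\end{proof}

If qubit $0$ were known to be in $|0\rangle$, Proposition~\ref{prop:square} would already implement $W$. For a borrowed qubit, in the sense of~\cite{Barenco}, we must remove the factor $Z_0$. The usual device of a CNOT from qubit $0$ to the data would violate charge conservation, so we use controlled exchanges.

\begin{lemma}\label{lem:odd}
Let $\pi$ be a product of $t$ disjoint transpositions, each exchanging two qubits of equal nonzero charge. There is a symmetric circuit $F_\pi$ with $4t$ two qubit gates such that
\begin{equation}
F_\pi^\dagger\,e^{i\phi hZ_0}\,F_\pi=e^{i\phi h}
\end{equation}
for every function $h$ of the charged occupations with $h\circ\pi=-h$.
\end{lemma}

\begin{proof}
For a transposition $(\alpha\beta)$, let $\Gamma(\xi)$ rotate the span of $|01\rangle$ and $|10\rangle$ by the angle $\xi$ and fix $|00\rangle$ and $|11\rangle$. Consider the four symmetric gates
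\begin{equation}
\Gamma(\pi/4)\;\mathrm{CZ}_{0\alpha}\;\Gamma(-\pi/4)\;\mathrm{CZ}_{0\alpha}.
\label{eq:swap}
\end{equation}
Their product is the identity when $Z_0=1$. Since $Z_\alpha\Gamma(\xi)Z_\alpha=\Gamma(-\xi)$, it is $\Gamma(\pi/2)$ when $Z_0=-1$, which exchanges the two qubits up to signs. Let $F_\pi$ be the product of these circuits. Then $F_\pi^\dagger hZ_0F_\pi$ equals $h$ when $Z_0=1$, and equals $-h\circ\pi=h$ when $Z_0=-1$.
\end{proof}

The function $Q_S^2$ is not odd under any exchange. It can, however, be written in terms of odd functions and two much smaller squares.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $C(s)$ be the largest gate count needed for $e^{i\phi Q_S^2}$ over all $\phi$ and all sets $S$ of at most $s$ charged qubits. Remove at most three qubits from each charge class of $S$, so that the remainder $S'$ splits into four blocks with identical charge content. The difference $Q_S^2-Q_{S'}^2$ consists of one qubit terms and at most $3rs$ pair terms, which we implement directly.

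Let $a_1,\dots,a_4$ be the charge operators of the blocks. Since $Q_{S'}^2=\sum_{i<j}(a_i+a_j)^2-2\sum_ia_i^2$, we have
\begin{equation}
\begin{aligned}
Q_{S'}^2={}&6(a_1+a_2)^2-8a_1^2\\
&+\sum_{i<j}\bigl[(a_i+a_j)^2-(a_1+a_2)^2\bigr]-2\sum_i\bigl[a_i^2-a_1^2\bigr].
\end{aligned}
\label{eq:four}
\end{equation}
For each of the eight nonzero brackets, a transposition or double transposition of blocks exchanges its two terms. The bracket is therefore odd under an exchange of equally charged qubits. By Proposition~\ref{prop:square} and Lemma~\ref{lem:odd}, its exponential costs $O(sL)$ gates.

The first two terms of (\ref{eq:four}) are squares on at most $s/2$ and $s/4$ qubits. All terms commute, so for an absolute constant $c_0$,
\begin{equation}
C(s)\le C(\lfloor s/2\rfloor)+C(\lfloor s/4\rfloor)+c_0s(r+L),\qquad C(0)=0.
\end{equation}
Induction gives $C(s)\le4c_0s(r+L)$. Take $S$ to be the set of all charged qubits and $\phi=\theta/2$.
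\end{proof}

\section{Results: charged versus neutral registers}

We now show that nothing similar is possible without a neutral qubit. Consider $\nu$ qubits, including ancillas, all of positive charge. Write $|S\rangle$ for the basis state with occupied set $S$, and $\mathcal H_a$ for the span of the states with $|S|=a$. The vacuum is the only state of zero charge, so we may multiply each symmetric gate by a phase to make it fix the vacuum.

A symmetric two qubit gate also conserves particle number. Indeed, among the charges $0$, $q_\alpha$, $q_\beta$ and $q_\alpha+q_\beta$, only the middle two can coincide.

Define the map that merges two configurations,
\begin{equation}
\mu\bigl(|S\rangle\otimes|T\rangle\bigr)=
\begin{cases}|S\cup T\rangle,&S\cap T=\emptyset,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
As a map from $\mathcal H_a\otimes\mathcal H_b$ to $\mathcal H_{a+b}$, it satisfies $\mu\mu^\dagger=\binom{a+b}{a}$. The \emph{defect}
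\begin{equation}
D(V)=V\mu-\mu(V\otimes V)
\end{equation}
compares evolving two groups of particles together with evolving them separately.

\begin{lemma}\label{lem:rank}
Let $V$ consist of one qubit gates and $G$ gates on at most $k$ qubits each, all conserving particle number and fixing the vacuum. For $a,b\ge1$,
\begin{equation}
\operatorname{rank}D(V)\big|_{\mathcal H_a\otimes\mathcal H_b}\le G\binom k2\binom{\nu-2}{a+b-2}.
\end{equation}
\end{lemma}

\begin{proof}
The defect obeys the product rule
\begin{equation}
D(gV)=g\,D(V)+D(g)\,(V\otimes V),
\label{eq:leibniz}
\end{equation}
and $V\otimes V$ preserves $\mathcal H_a\otimes\mathcal H_b$. The rank is therefore subadditive over gates.

Let $g$ act on a set $K$. After reordering tensor factors, $\mu=\mu_K\otimes\mu_{K^c}$ and $D(g)=D_K(g)\otimes\mu_{K^c}$, where $D_K$ is the defect on $K$ alone. Because $g$ fixes the vacuum, $D_K(g)$ vanishes whenever either input is empty on $K$. On all other basis inputs its output has at least two particles in $K$.

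The range of $D(g)$ thus lies in the span of the states $|S\rangle$ with $|S|=a+b$ and $|S\cap K|\ge2$. There are at most $\binom k2\binom{\nu-2}{a+b-2}$ such states, and none if $|K|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Both $V$ and $W$ fix the vacuum, so (\ref{eq:err}) gives $|e^{i\gamma}-1|\le\varepsilon$ and hence $\|V\iota-\iota W\|\le2\varepsilon$. The ancillas are empty, so $\mu(\iota\otimes\iota)=\iota\mu$. It follows that
\begin{equation}
D(V)(\iota\otimes\iota)-\iota D(W)=(V\iota-\iota W)\mu-\mu\bigl(V\iota\otimes V\iota-\iota W\otimes\iota W\bigr).
\end{equation}
On $\mathcal H_a\otimes\mathcal H_b$ the right side has norm at most $6\varepsilon\binom{a+b}{a}^{1/2}$. By Weyl's inequality for singular values, on this sector
\begin{equation}
\operatorname{rank}D(V)\ge\#\Bigl\{\text{singular values of }D(W)\text{ above }6\varepsilon\tbinom{a+b}{a}^{1/2}\Bigr\}.
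\label{eq:weyl}
\end{equation}

Take $a=b=1$. The layer $W$ fixes every one particle state. Hence $D(W)$ annihilates $|\{\alpha\}\rangle\otimes|\{\alpha\}\rangle$, and for $\alpha\ne\beta$,
\begin{equation}
D(W)\,|\{\alpha\}\rangle\otimes|\{\beta\}\rangle=(e^{i\theta q_\alpha q_\beta}-1)\,|\{\alpha,\beta\}\rangle .
\end{equation}
Its singular values are $\sqrt2\,|e^{i\theta q_\alpha q_\beta}-1|$, one for each unordered pair. The right side of (\ref{eq:weyl}) is therefore $E_\varepsilon$. By Lemma~\ref{lem:rank} with $k=2$, the left side is at most $G$, whatever the value of $\nu$. For $\varepsilon=0$ the circuit (\ref{eq:W}) attains the bound.
\end{proof}

Larger gates improve only the constant. In the EFT regime $\theta$ may also be smaller than $\varepsilon$, in which case sectors with more particles supply a bound.

\begin{theorem}\label{thm:robust}
Suppose all $q_\alpha\neq0$, and let an ancilla free symmetric circuit with $G$ multiqubit gates implement $W(\theta)$ with error $\varepsilon$.

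(a) Let $n_*$ qubits have the smallest absolute charge $q_*$, and suppose $|e^{i\theta q_*^2}-1|>6\varepsilon$. If each gate acts on at most $k$ qubits, then $G\ge\binom{n_*}{2}/\binom k2$.

(b) Let all $|q_\alpha|=1$, $n\ge2$, $0<\theta\le\pi$, $0<\varepsilon\le1/13$ and $\theta n^2\ge160\varepsilon$. For two qubit gates,
\begin{equation}
G\ge n(n-1)\min\Bigl\{\frac12,\frac{\theta}{160\varepsilon}\Bigr\}.
\end{equation}
\end{theorem}

\begin{proof}
(a) Replace $\mathcal H_1$ and $\mathcal H_2$ by the sectors of charge $q_*$ and $2q_*$. Every gate preserves these sectors, and the first is spanned by single particles on the $n_*$ minimal qubits. As in Lemma~\ref{lem:rank}, $D(g)$ vanishes unless both input particles lie in the support $K$. Its range then consists of states of charge $2q_*$ supported on $K$.

If $K$ contains $j\ge1$ minimal qubits, these states span at most $\binom j2+k-j\le\binom k2$ dimensions. One qubit gates still have zero defect. Equations (\ref{eq:leibniz}) and (\ref{eq:weyl}) apply unchanged and give the claim.

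(b) On $\mathcal H_s$ the layer is the scalar $e^{i\theta s(s-1)/2}$. On $\mathcal H_m\otimes\mathcal H_m$ we therefore have
\begin{equation}
D(W)=e^{i\theta m(m-1)}(e^{i\theta m^2}-1)\,\mu .
\end{equation}
If $2m\le n$ and $|e^{i\theta m^2}-1|>6\varepsilon$, then (\ref{eq:weyl}) and Lemma~\ref{lem:rank} give
\begin{equation}
G\ge\binom{n}{2m}\Big/\binom{n-2}{2m-2}=\frac{n(n-1)}{2m(2m-1)}.
\end{equation}
Choose $m=\lceil\sqrt{10\varepsilon/\theta}\,\rceil$. Either $m=1$, or $4m^2\le160\varepsilon/\theta\le n^2$. In both cases $2m\le n$ and $10\varepsilon\le\theta m^2\le\pi$, so $|e^{i\theta m^2}-1|\ge20\varepsilon/\pi>6\varepsilon$. The two cases give the two terms of the minimum.
\end{proof}

Part (b) shows that, for universal charges, no ancilla free symmetric method achieves a gate count $n\,\mathrm{polylog}(n/\varepsilon)$. The obstruction comes from the symmetry requirement alone.

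\begin{corollary}\label{cor:sep}
Let all $q_\alpha=1$ and $\theta\notin2\pi\mathbb Z$. Without ancillas, the optimal exact symmetric circuit for $W(\theta)$ has $n(n-1)/2$ two qubit gates, whereas an unrestricted circuit needs only $O(n\log^2n\,(\log\log n)^2)$. The symmetric count remains $n(n-1)/2$ for every error $\varepsilon<|e^{i\theta}-1|/6$.
\end{corollary}

\begin{proof}
The symmetric count is Theorem~\ref{thm:main}(a). For the unrestricted circuit, apply the $n-1$ pair gates involving one chosen qubit. Then treat that qubit as neutral and use Theorem~\ref{thm:main}(b) for the remaining pairs.
\end{proof}

Finally we return to the leptophilic current of~\cite{Kara}. The doublet and the charged singlet of each flavor carry the same charge, and there are no further charged fermions. The $SU(2)^2U(1)'$, $U(1)_Y^2U(1)'$ and gravitational anomalies are proportional to $q_e+q_\mu+q_\tau$. The $U(1)_YU(1)'^2$ anomaly vanishes identically, and the cubic anomaly is $\mathcal A=q_e^3+q_\mu^3+q_\tau^3$.

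\begin{corollary}\label{cor:anomaly}
Fix integers with $q_e+q_\mu+q_\tau=0$, give each flavor $n/3$ modes, and let $\theta/2\pi$ be irrational. The optimal two qubit gate count of an exact, ancilla free symmetric circuit for $W(\theta)$ is
\begin{equation}
\begin{cases}
O(n\log^2n\,(\log\log n)^2),&\mathcal A=0,\\
n(n-1)/2,&\mathcal A\ne0.
\end{cases}
\end{equation}
\end{corollary}

\begin{proof}
Traceless charges satisfy $\mathcal A=3q_eq_\mu q_\tau$, the identity that singles out the models $L_i-L_j$~\cite{He,Foot}. Thus $\mathcal A=0$ exactly when a flavor is neutral. Apply Theorem~\ref{thm:main} with $r\le3$ and $\Lambda=O(n)$.
\end{proof}

The link to the anomaly is arithmetic and depends on the field content. With right handed neutrinos the charges $(1,1,-2)$ become anomaly free, but their layer still has quadratic cost.

\section{Minimal example}

Take one mode per flavor with charges $(1,1,-2)$. The singular values of $D(W)$ on two particles are $\sqrt2|e^{i\theta}-1|$ once and $\sqrt2|e^{2i\theta}-1|$ twice. For $\theta\notin\pi\mathbb Z$ the defect has rank three. No two symmetric two qubit gates can then replace the three phase gates, whatever empty charged ancillas are supplied.

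For the role of a neutral mode, take qubits $0,1,2,3$ with charges $(0,1,1,1)$. The function $h=N_1(N_2-N_3)$ is odd under the exchange of qubits $2$ and $3$. The four gates (\ref{eq:swap}) and their inverses turn $e^{i\phi hZ_0}$ into $e^{i\phi h}$, leaving qubit $0$ untouched. Equation (\ref{eq:four}) organizes such exchanges for the whole layer.

A neutral qubit also provides a symmetric readout. One is needed because a diagonal layer followed by a computational basis measurement produces no signal. In particular, the one qubit example of~\cite{Kara} applies only a global phase, since $Z_\mu^2=1$. Instead, prepare qubit $0$ in $|+\rangle$ and apply $e^{i\phi Q'^2Z_0}$ by Proposition~\ref{prop:square}. On a charge eigenstate this gives $\langle Y_0\rangle=-\sin(2\phi Q'^2)$, which is sensitive to the sign of the interaction.

\section{Resource estimates}

The exact two qubit gate counts are as follows. They hold for every $\theta$, and so cover both mediator regimes of~\cite{Kara}.

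\begin{center}
\begin{tabular}{lll}
\hline
Register and ancillas & Gates & Count\\
\hline
all charged; no ancillas & symmetric & exactly $E_0$\\
all charged; empty charged ancillas & symmetric & exactly $E_0$\\
one neutral mode; no ancillas & symmetric & $O(n(r+L))$\\
any charges; one neutral ancilla in $|0\rangle$ & symmetric & $O(nL)$\\
any charges; no ancillas & unrestricted & $O(n(r+L))$\\
\hline
\end{tabular}
\end{center}

The last row follows as in Corollary~\ref{cor:sep}. Each two qubit gate compiles into a bounded number of gates from $\{R_Z,\mathrm{CNOT},H\}$, so the same orders hold for CNOT counts. For bounded charges and generic $\theta$, the upper bounds are optimal up to logarithmic factors in the number of charged qubits, since each of them must be acted on. We have not optimized the constants. The saving is asymptotic in the number of modes and gives no advantage on a three qubit register.

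The ancillas in Theorem~\ref{thm:main}(a) must be empty. Two equally charged ancillas sharing one particle form a dual rail neutral qubit, and Proposition~\ref{prop:square} then gives $O(nL)$ symmetric gates.

The dependence on $r$ in Theorem~\ref{thm:main}(b) cannot be removed either, as a determinant argument like those of~\cite{Marvian22,Maslov} shows. Suppose the nonzero $|q_\alpha|$ are all distinct and there are $d$ neutral modes. Every symmetric two qubit gate then preserves each charged occupation, so the circuit has the form $\sum_S|S\rangle\langle S|\otimes V_S$. The ratio
\begin{equation}
\frac{\det V_{\{\alpha,\beta\}}\,\det V_\emptyset}{\det V_{\{\alpha\}}\,\det V_{\{\beta\}}}
\end{equation}
is multiplicative over gates and equals $1$ for any gate that does not act on both $\alpha$ and $\beta$. For $W$ it equals $\exp(i2^d\theta q_\alpha q_\beta)$. When $\theta/2\pi$ is irrational, each of the $\binom r2$ charged pairs therefore needs its own gate.

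\section{Outlook}

The rank bound also applies to fermionic gates. If $\mu$ is the exterior product, every number conserving Gaussian unitary has zero defect, and the proof of Lemma~\ref{lem:rank} is unchanged apart from signs that depend only on conserved particle numbers. A number conserving fermionic circuit for $W$ thus needs $E_\varepsilon$ two mode interaction gates, even if arbitrary changes of single particle basis are free.

The construction can respect electric charge as well as $Q'$. One borrows the neutrino of the neutral flavor and exchanges only modes that agree in both charges.

Our results concern the diagonal interaction layer of~\cite{Kara}, and do not give the cost of the full $Z'_\ell$ dynamics. Two questions about the layer remain open: whether a single borrowed neutral qubit permits a strictly linear count, and whether Theorem~\ref{thm:robust}(b) is tight when $\theta\ll\varepsilon$.

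\section{Conclusion}

For bounded integer charges, the cost of the leptophilic interaction layer under gate by gate charge conservation is decided by the presence of a neutral mode. Without one, the pairwise circuit is exactly optimal, because each gate supplies at most one unit of rank to the two particle interaction. With one, an exact circuit of near linear size exists and needs no additional qubit. Every anomaly free model with the minimal lepton content falls in the second class.

\section*{Data availability}
No data were generated. All results are analytic and are derived in the text.

\end{document}
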